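\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Cover times of the massive random walk loop soup\\ at all killing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CT(A)$ be the time needed by the random walk loop soup on $\BZ^2$ with killing rate $\kappa$ to cover a set $A$ of $N$ vertices. Broman and Camia proved a Gumbel law for $\CT(A)$ when $\exp(e^{32})\le\kappa^{-1}\le N^{1-8/\log\log N}$. We determine the worst-case error in this law, up to absolute constants, for every $\kappa>0$. In particular, the law holds for all sets if and only if $\kappa^{-1}\le N\exp(o(\sqrt{\log N\log\log N}))$. For discs, squares, segments and other regular sets we also describe what happens beyond this threshold. Uniformly in $\kappa$, the cover time is asymptotically a passage time of a gamma process with drift. As $\kappa$ decreases, the limit law is successively Gumbel, Gumbel plus Gaussian, Gaussian, the passage time of a gamma process over a fixed level, and exponential.
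\end{abstract}

\section{Introduction}

Gumbel fluctuations are typical of random coverings in which the last uncovered points are nearly independent. They were established by Janson \cite{Janson} for coverings by small sets, by Belius \cite{Belius} for random interlacements, and by Le Jan and Lemaire \cite{LJL} for the loop soup on the complete graph. Broman and Camia \cite{BC} obtained them for the massive random walk loop soup on $\BZ^2$, where the strength of the dependence is tuned by a killing rate. They asked how small this rate can be before the Gumbel law breaks down, and what replaces it. These two questions are the subject of the present paper.

We first describe the model briefly, leaving the details to Section \ref{sec:model}. Consider the walk which moves to each neighbor with probability $1/(4+\kappa)$ and is otherwise killed. Let $G^{x,y}$ be its Green's function, and put $g=G^{o,o}$, where $o$ is the origin. Loops arrive according to a Poisson process governed by the loop measure $\mu$ of this walk. The set $\Gamma_o$ of loops through $o$ has mass $\mu(\Gamma_o)=\log g$. The cover time $\CT(A)$ is the first time at which every vertex of $A$ lies on a loop. Set
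\[
\Delta(A,\kappa)=\sup_{z\in\BR}\left|\BP\big(\mu(\Gamma_o)\CT(A)-\log|A|\le z\big)-\exp(-e^{-z})\right|.
\]
Theorem 1.1 of \cite{BC}, which to our knowledge is the best earlier result, states that for $|A|=N$ large,
\begin{equation}\label{eq:BC}
\Delta(A,\kappa)\le12N^{-1/(800\log g)}\quad\text{if}\quad\exp(e^{32})\le\kappa^{-1}\le N^{1-8/\log\log N}.
\end{equation}

Let $e_1=(1,0)$ and $\beta=g-(G^{o,e_1})^2/g$. We will see that $1<\beta\le2$, and that $\beta\to2$ as $\kappa\to0$. Define
\begin{equation}\label{eq:eps}
\varepsilon(N,\kappa)=N^{-\log\beta/\log g}+\frac{\log N}{g^2\log(1+g)}\,\log^2\Big(1+\frac1{\sqrt{\kappa N}}\Big).
\end{equation}
Let $\CD_N$ consist of the $N$ vertices nearest to $o$ in Euclidean distance, with ties broken arbitrarily.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,N_0\in(0,\infty)$ such that, for all $N\ge N_0$ and all $\kappa>0$,
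\begin{equation}\label{eq:rate}
c\min\{1,\varepsilon(N,\kappa)\}\le\Delta(\CD_N,\kappa)\le\sup_{|A|=N}\Delta(A,\kappa)\le C\min\{1,\varepsilon(N,\kappa)\}.
\end{equation}
Moreover, let $N_n\to\infty$ and $\kappa_n>0$. Then $\mu(\Gamma_o)\CT(A_n)-\log|A_n|$ converges in law to a standard Gumbel variable for every sequence of sets with $|A_n|=N_n$ if and only if
\begin{equation}\label{eq:threshold}
\log^+\frac1{\kappa_nN_n}=o\Big(\sqrt{\log N_n\,\log\log N_n}\Big).
\end{equation}
\end{theorem}

\noindent{\bf Remarks:}
It was tentatively suggested in \cite{BC} that the threshold lies at $\kappa^{-1}\approx N$. In fact the Gumbel law still holds at $\kappa^{-1}=N$, with worst-case error of order $1/(\log N\log\log N)$.

In the range of \eqref{eq:BC} one has $\kappa N\ge N^{6/\log g}$ by \cite[Lemma 5.3]{BC}, so the first term of \eqref{eq:eps} dominates. Thus the constant $1/800$ can be replaced by $\log\beta>0.69$, and this exponent is exact.

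\medskip

Beyond \eqref{eq:threshold} the shape of the set matters. Fix $d\in(0,2]$. We call a sequence of finite sets $A_n$, with diameters $D_n\to\infty$, \emph{$d$-regular} if there is a constant $C_0$ such that $|A_n|\ge D_n^d/C_0$ and every disc of radius $r\ge1$ contains at most $C_0r^d$ points of $A_n$. Discs, squares and their subsets of positive density are $2$-regular, and segments are $1$-regular. Suppressing the index $n$, we write
\begin{equation}\label{eq:param}
N=|A|,\qquad L=\log N,\qquad a=\min\Big\{g,\frac2\pi\log D\Big\},\qquad\theta=\frac ga-1.
\end{equation}
Lemma \ref{lem:green} below gives
\begin{equation}\label{eq:b}
b:=g-a=\theta a=\frac1\pi\log^+\frac1{\kappa D^2}+O(1).
\end{equation}
Let $(Y_u)_{u\ge0}$ be the gamma process, that is, the subordinator with $\BE e^{-sY_u}=(1+s)^{-u}$. Let $\CG$ be standard Gumbel and $Z$ standard normal, with $Y$, $\CG$ and $Z$ independent.

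\begin{theorem}\label{thm:all}
For every $d$-regular sequence $(A_n)$ and every sequence of killing rates $\kappa_n>0$,
\begin{equation}\label{eq:all}
\sup_{u>0}\Big|\BP(\CT(A_n)\le u)-\BP\big(u\log a+\theta Y_u\ge L+\CG\big)\Big|\longrightarrow0.
\end{equation}
\end{theorem}

Every sequence of killing rates has a subsequence covered by one of the following cases.

\begin{corollary}\label{cor:phases}
Let $(A_n)$ be $d$-regular and put $s_n=\theta\sqrt{L/\log L}$. The following limits hold in distribution.
\begin{itemize}
\item[(i)] If $s_n\to s\in[0,\infty)$, then $\mu(\Gamma_o)\CT(A_n)-L\to\CG+sZ-s^2/2$.
\item[(ii)] If $s_n\to\infty$ and $\theta/L\to0$, then with $m=L/(\log a+\theta)$,
\[
\frac{\log a+\theta}{\theta\sqrt m}\,\big(\CT(A_n)-m\big)\to Z.
\]
\item[(iii)] If $L/\theta\to t\in(0,\infty)$, then $\CT(A_n)\to\inf\{u:Y_u>t\}$.
\item[(iv)] If $\theta/L\to\infty$, then $\log(\theta/L)\,\CT(A_n)$ converges to an exponential variable of mean one.
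\end{itemize}
\end{corollary}

For discs and squares, with $x=\log^+(\kappa^{-1}/N)$, this reads as follows.
\begin{center}
\begin{tabular}{l|l}
range&limit law\\\hline
$x\ll\sqrt{L\log L}$&Gumbel\\
$x\sim s\sqrt{L\log L}$&$\CG+sZ-s^2/2$\\
$\sqrt{L\log L}\ll x\ll L^2$&Gaussian\\
$x\sim L^2/t$&passage time of $Y$ over the level $t$\\
$x\gg L^2$&exponential
\end{tabular}
\end{center}
An exponential limit for sufficiently small $\kappa$ was predicted in \cite{BC}, and the intermediate range was left open there. The exponential limit in fact holds for all connected sets in the range of the last line (Proposition \ref{prop:poly}). Theorem \ref{thm:all} is false without a hypothesis on the sets (Example \ref{ex:two}), and we do not classify the limits for arbitrary sets beyond \eqref{eq:threshold}.

The first three lines of the table parallel the results of Mittal and Ylvisaker \cite{MY} on maxima of strongly dependent Gaussian sequences. The fourth is related to the law found by Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} for the time a planar walk needs to cover a disc (Example \ref{ex:disc}). Limit laws for the cover time of a wired planar domain or a torus by a single path were recently obtained in \cite{LS,Zhou,DRZ}. We do not use these results.

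Our proofs rest on two devices. The first is an interpolation between a Poisson covering and an independent one. It bounds the error in the Gumbel law from above \emph{and} below by a sum of covariances, and it replaces the two-stage argument of \cite{Belius,BC}. Such interpolations for infinitely divisible laws appear in \cite{HPS}, and covariance upper bounds for associated variables in \cite{BK}.

The second is an exact decomposition of the Green's function near $A$, in the spirit of Nummelin splitting \cite{Nummelin}. It represents the covered set as the union of a weakly correlated loop soup and a cloud of excursions of random intensity $Y_u$. (On the complete graph, a gamma variable is used to express the relevant determinants in \cite{LJL}.) When the loops do most of the covering, a Poisson approximation holds conditionally on $Y_u$. Otherwise the fluctuations of $Y_u$ dominate, and it is enough to locate the conditional threshold. For this we use the comparison between local times and the Gaussian free field due to Lupu \cite{Lupu} and Zhai \cite{Zhai}.

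Section \ref{sec:model} sets up the model. Section \ref{sec:green} contains the Green's function estimates and the decomposition, and Section \ref{sec:prob} the probabilistic tools. Second moments are bounded in Section \ref{sec:second}, and the main results are proved in Section \ref{sec:proof}. Examples are collected in Section \ref{sec:examples}. The proofs of two auxiliary lemmas are in Appendix \ref{app}.

\section{The loop soup}\label{sec:model}

Throughout, $|x|$ is the Euclidean norm and $M[K]$ is the principal submatrix of $M$ indexed by $K$. The constants $c,C\in(0,\infty)$ may change from line to line. They are absolute, except in arguments about a given sequence, where they may depend on the sequence but not on $n$.

Let $\fm$ be a finite measure on the nonempty subsets of a finite set. A \emph{Poisson covering} with intensity $\fm$ is a Poisson process of subsets with this intensity. Its \emph{vacant set} is the complement of their union. By inclusion--exclusion, the law of a random subset $V$ is determined by the probabilities $\BP(K\subset V)$.

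Let $Q$ be a symmetric nonnegative matrix on a finite set $\Lambda$, with row sums less than one, and let $H=(I-Q)^{-1}$. Its loop measure gives the weight $n^{-1}Q(x_0,x_1)\cdots Q(x_{n-1},x_0)$ to the rooted loop $(x_0,\dots,x_{n-1})$, $n\ge1$, and then forgets the root. The total mass is $\sum_n n^{-1}\operatorname{tr}Q^n=-\log\det(I-Q)$. By Jacobi's identity, the loops meeting $K$ therefore have mass
\begin{equation}\label{eq:mass}
-\log\det(I-Q)+\log\det(I-Q)[\Lambda\setminus K]=\log\det H[K].
\end{equation}
See \cite{LeJan} for background.

Let $X$ be the killed walk on $\BZ^2$, with law $P_x$ when started at $x$. Write $\tau_K$ and $\tau_K^+$ for the first time $n\ge0$, respectively $n\ge1$, at which $X_n\in K$; these are infinite if the walk is killed first. Let $G^{x,y}=\sum_{n\ge0}P_x(X_n=y)$, and let $G_K^{x,y}$ be the Green's function of the walk which is also killed on $K$. The measure $\mu$ is the loop measure of the transition matrix of $X$, and $\Gamma_x$ is the set of loops through $x$.

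The loop soup is the Poisson process with intensity $\mu\times du$. Let $V_u$ be the set of vertices on no loop with time stamp at most $u$, so that $\{\CT(A)\le u\}=\{V_u\cap A=\emptyset\}$. Applying \eqref{eq:mass} in growing boxes gives, for finite $K$ and $z\notin K$,
\begin{equation}\label{eq:det}
\BP(K\subset V_u)=(\det G[K])^{-u},\qquad\BP(z\in V_u\mid K\subset V_u)=(G_K^{z,z})^{-u}.
\end{equation}
The second identity follows from the first by taking a Schur complement. For $x\ne o$ put
\[
\rho_x=G^{o,x}/g=P_x(\tau_{\{o\}}<\infty),\qquad\sigma_x=\mu(\Gamma_o\cap\Gamma_x)=-\log(1-\rho_x^2).
\]
Then $\sigma_x\le\log g$, and
\begin{equation}\label{eq:pair}
\BP(x\in V_u)=g^{-u},\qquad\BP(x,y\in V_u)=g^{-2u}e^{u\sigma_{x-y}},\qquad\beta=G_{\{e_1\}}^{o,o}=ge^{-\sigma_{e_1}}.
\end{equation}

\section{Green's function estimates}\label{sec:green}

We begin with some facts valid for all $\kappa>0$. The walk survives $n$ steps with probability $(4/(4+\kappa))^n$, returns only at even times, and can reach $o$ only through a neighbor of $o$. Hence, for $x\neq o$ in the last bound,
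\begin{equation}\label{eq:elem}
\sum_xG^{o,x}=\frac{4+\kappa}\kappa,\qquad g\le\sum_{n\ge0}\Big(\frac4{4+\kappa}\Big)^{2n},\qquad\rho_x\le\rho_{e_1}\Big(\frac4{4+\kappa}\Big)^{|x|-1}.
\end{equation}
Counting paths of length one and two gives
\begin{equation}\label{eq:short}
\rho_{e_1}\ge(4+\kappa)^{-1},\qquad G_K^{z,z}\ge1+2(4+\kappa)^{-2}\quad\text{if }|K|\le2,\ z\notin K.
\end{equation}
Finally, $g=1+\frac4{4+\kappa}G^{o,e_1}$, so that $\beta=(g-G^{o,e_1})(1+\rho_{e_1})\le2$. Together with the following standard estimate, proved in Appendix \ref{app}, this identity also shows that $\beta\to2$ as $\kappa\to0$.

\begin{lemma}\label{lem:green}
Uniformly in $0<\kappa\le1$ and $x\in\BZ^2$,
\[
G^{o,x}=\frac1\pi\log\Big(1+\frac1{\kappa\max\{1,|x|^2\}}\Big)+O(1).
\]
\end{lemma}

When $\kappa D^2$ is small, the Green's function on a set of diameter $D$ thus contains the large constant $b$ of \eqref{eq:b}. The next result removes this constant in such a way that the remainder is still a Green's function.

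\begin{proposition}\label{prop:split}
Let $D$ be large, $\kappa\le D^{-2}$, $m=\lceil D\rceil$ and $\Lambda=[-2m,2m]^2\cap\BZ^2$. There exist a symmetric nonnegative matrix $Q'$ on $\Lambda$, with row sums less than one, and a positive vector $v$ such that, with $H=(I-Q')^{-1}$,
\begin{equation}\label{eq:split}
G[\Lambda]=H+vv^T,\qquad(I-Q')v\ge0,\qquad v_xv_y=b+O(1)\quad(x,y\in\Lambda).
\end{equation}
Moreover, $Q'(x,y)=1/(4+\kappa)$ for neighbors $x,y$ in the interior of $\Lambda$.
\end{proposition}

\begin{proof}
For $x,y\in\Lambda$ let $Q(x,y)=P_x(\tau_\Lambda^+<\infty,X_{\tau_\Lambda^+}=y)$. This matrix is symmetric, its row sums are less than one, and $G[\Lambda]=(I-Q)^{-1}$. Let $S=\{z:\|z\|_\infty=4m\}$ and $q(x)=P_x(\tau_S<\tau_\Lambda^+)$. Note that $q$ vanishes in the interior of $\Lambda$. Consider an excursion from $\Lambda$ which meets $S$. Cutting it at its first and last visits to $S$, and reversing the final piece, we get
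\begin{equation}\label{eq:minor}
Q(x,y)\ge q(x)q(y)\min_{z,z'\in S}G_\Lambda^{z,z'}.
\end{equation}

This minimum is at least $c$. Indeed, by Lemma \ref{lem:green} there is an absolute $\delta>0$ such that, for $|w-z'|\le\delta m$,
\[
G_\Lambda^{w,z'}\ge G^{w,z'}-\max_{y\in\Lambda}G^{y,z'}\ge1.
\]
By the invariance principle, simple random walk started at $z$ reaches such a point $w$ within $m^2$ steps, without entering $\Lambda$, with probability at least $c$. The probability of surviving $m^2$ steps is also at least $c$.

Next, the exit time of simple random walk from the interior of $S$ has mean at most $Cm^2$. Jensen's inequality gives $P_x(\tau_S<\infty)\ge e^{-C\kappa m^2}$ for $x\in\Lambda$. Also $G^{z,y}=b+O(1)$ for $z\in S$ and $y\in\Lambda$, and $b\kappa m^2=O(1)$. The Markov property at $\tau_S$ therefore yields
\begin{equation}\label{eq:GS}
G^{x,y}=G_S^{x,y}+b+O(1)\qquad(x,y\in\Lambda).
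\end{equation}
Decomposing at the last visit to $\Lambda$ before $\tau_S$, we also have
\begin{equation}\label{eq:last}
\sum_{y\in\Lambda}G_S^{x,y}q(y)=P_x(\tau_S<\infty)\in[c,1].
\end{equation}
By \eqref{eq:GS} and Lemma \ref{lem:green}, $G_S^{o,y}\le C$ on the support of $q$. So \eqref{eq:last} with $x=o$ shows that $\sum_yq(y)\ge c$. Let $\bar q=q/\sum_yq(y)$. By \eqref{eq:minor}, $Q\ge c_*\bar q\bar q^T$ entrywise, for an absolute $c_*\in(0,1]$. By \eqref{eq:GS} and \eqref{eq:last}, all entries of $f=G[\Lambda]\bar q$ equal $b+O(1)$.

Now put
\[
Q'=Q-c_*\bar q\bar q^T,\qquad s=c_*^{-1}+\bar q^Tf,\qquad v=f/\sqrt s.
\]
The Sherman--Morrison formula gives $H=G[\Lambda]-vv^T$. Furthermore, $(I-Q')f=(1+c_*\bar q^Tf)\bar q\ge0$. Finally, $s\ge1$, $s=b+O(1)$ and $f_x=s+O(1)$, so that $v_xv_y=f_xf_y/s=b+O(1)$.
\end{proof}

\section{Probability estimates}\label{sec:prob}

Our first lemma compares an arbitrary Poisson covering with an independent one.

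\begin{lemma}\label{lem:interp}
Let $V$ be the vacant set of a Poisson covering of a finite set $A$, with $|A|\ge2$. Put
\[
p_x=\BP(x\in V),\qquad\lambda=\sum_xp_x,\qquad\Sigma=\sum_{\{x,y\}\subset A}\big(\BP(x,y\in V)-p_xp_y\big),
\]
where the last sum is over unordered pairs of distinct points. Let
\[
\Pi=\min_{x\ne y}\prod_{z\in A\setminus\{x,y\}}\big(1-\BP(z\in V\mid x,y\in V)\big).
\]
Then
\[
\Pi\,\Sigma\le\BP(V=\emptyset)-\prod_x(1-p_x)\le\Sigma\min\{1,\,12\lambda^{-2}+3\Sigma\}.
\]
\end{lemma}

\begin{proof}
Let $\fm$ be the intensity. Let $\fm_0=\sum_F\fm(F)\sum_{x\in F}\delta_{\{x\}}$ be obtained by breaking each set into singletons. Write $\BP_\tau$ for the law of the covering with intensity $\tau\fm+(1-\tau)\fm_0$. The numbers $p_x$ do not depend on $\tau$, and under $\BP_0$ the points are covered independently. With $\sigma_{xy}=\fm(\{F:x,y\in F\})$ we have $\BP_\tau(x,y\in V)=p_xp_ye^{\tau\sigma_{xy}}$. Hence
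\begin{equation}\label{eq:Sigma}
\int_0^1\sum_F\fm(F)\,\BE_\tau\binom{|V\cap F|}2d\tau=\int_0^1\sum_{\{x,y\}}\sigma_{xy}\BP_\tau(x,y\in V)\,d\tau=\Sigma.
\end{equation}
Differentiating the Poisson weights gives, for any function $f$ on subsets of $A$,
\begin{equation}\label{eq:deriv}
\frac d{d\tau}\BE_\tau f(V)=\sum_F\fm(F)\,\BE_\tau\Big[f(V\setminus F)-f(V)-\sum_{x\in F}\big(f(V\setminus\{x\})-f(V)\big)\Big].
\end{equation}

Take first $f(V)=s^{|V|}$ with $0<s<1$, and let $k=|V\cap F|$. The bracket in \eqref{eq:deriv} equals
\[
(1-s)\sum_{j=1}^k\big(s^{|V|-j}-s^{|V|-1}\big)\le(1-s)^2\binom k2.
\]
By \eqref{eq:Sigma}, $\BE_\tau s^{|V|}\le e^{-(1-s)\lambda}+(1-s)^2\Sigma$ for every $\tau\in[0,1]$. Multiplying by $12(1-s)$ and integrating over $s$, we find
\begin{equation}\label{eq:Phi}
\BE_\tau\Phi(|V|)\le12\lambda^{-2}+3\Sigma,\qquad\text{where }\Phi(k)=\frac{12}{(k+1)(k+2)}.
\end{equation}

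Take next $f(V)=\one\{V=\emptyset\}$. The bracket is now $\one\{V\subset F,|V|\ge2\}$, so
\begin{equation}\label{eq:identity}
\BP(V=\emptyset)-\prod_x(1-p_x)=\int_0^1\sum_F\fm(F)\,\BP_\tau(V\subset F,\ |V|\ge2)\,d\tau.
\end{equation}
This indicator is at most $\binom{|V\cap F|}2$, which gives the upper bound $\Sigma$. It is also at most $\binom{|V\cap F|}2\Phi(|V|)$, because $\binom k2\Phi(k)\ge1$ for $k\ge2$. The first factor decreases when sets are added to the covering, and the second increases. The Harris inequality, \eqref{eq:Sigma} and \eqref{eq:Phi} give the other upper bound.

For the lower bound, keep only the case $|V|=2$ in \eqref{eq:identity}. This leaves
\[
\int_0^1\sum_{\{x,y\}}\sigma_{xy}\BP_\tau(V=\{x,y\})\,d\tau.
\]
Conditioned on $x,y\in V$, the covering is still Poisson. Moreover, $\BP_\tau(z\in V\mid x,y\in V)$ is nondecreasing in $\tau$, being equal to $p_z\exp(\tau\fm(\{F\ni z:F\cap\{x,y\}\ne\emptyset\}))$. The Harris inequality thus gives $\BP_\tau(V=\{x,y\})\ge\Pi\,\BP_\tau(x,y\in V)$, and \eqref{eq:Sigma} completes the proof.
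\end{proof}

We next give Proposition \ref{prop:split} a probabilistic meaning. We need the following result, which is \cite[Theorem 3.1]{Zhai}, a variant of \cite[Theorem 3]{Lupu}. On a finite connected electrical network, run the continuous-time walk with jump rate one from a vertex $*$. The local time at a vertex is the time spent there divided by its total conductance. Let $\mathcal L_t$ be the field of local times when the local time at $*$ reaches $t$, and let $\varphi$ be the Gaussian free field with $\varphi_*=0$. Then, in the sense of stochastic domination,
\begin{equation}\label{eq:zhai}
\big(\sqrt{2\mathcal L_t(x)}\big)_x\preceq\big(\max\{\varphi_x+\sqrt{2t},0\}\big)_x.
\end{equation}

\begin{proposition}\label{prop:mix}
In the setting of Proposition \ref{prop:split}, fix $u>0$. There are vacant sets $U$ and $W_t$, $t\ge0$, of Poisson coverings of $\Lambda$ such that
\begin{equation}\label{eq:UW}
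\BP(K\subset U)=(\det H[K])^{-u},\qquad\BP(K\subset W_t)=\exp\big(-t\,v_K^TH[K]^{-1}v_K\big),
\end{equation}
where $v_K$ is the restriction of $v$ to $K$. If $U$, $(W_t)$ and $Y$ are independent, then $V_u\cap\Lambda$ has the law of $U\cap W_{Y_u}$. Moreover, if $\phi$ is centered Gaussian with covariance $H$, then for nonempty $K\subset\Lambda$,
\begin{equation}\label{eq:dom}
\BP(K\cap W_t\ne\emptyset)\ge\BP\big(\phi_x\ge v_x\sqrt{2t}\text{ for some }x\in K\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be the vacant set at time $u$ of the loop soup of $Q'$. The first formula is then \eqref{eq:mass}.

Form a network on $\Lambda\cup\{*\}$, with conductance $v_xQ'(x,y)v_y$ between distinct $x,y\in\Lambda$, and $v_x((I-Q')v)_x$ between $x$ and $*$. These are nonnegative by \eqref{eq:split}. The Laplacian grounded at $*$ is $\operatorname{diag}(v)(I-Q')\operatorname{diag}(v)$. It is invertible, so the network is connected. Its inverse is $\tilde H^{x,y}=H^{x,y}/(v_xv_y)$, so the free field is $(\phi_x/v_x)_x$.

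Let $W_t=\{x\in\Lambda:\mathcal L_t(x)=0\}$. Indexed by local time, the excursions from $*$ form a Poisson process. Those meeting $K$ arrive at a rate equal to the effective conductance between $*$ and $K$, which is $\one^T\tilde H[K]^{-1}\one=v_K^TH[K]^{-1}v_K$. This proves \eqref{eq:UW}. The bound \eqref{eq:dom} follows from \eqref{eq:zhai} and the symmetry of $\phi$. Finally,
\[
\BP(K\subset U\cap W_{Y_u})=\Big(\det H[K]\,\big(1+v_K^TH[K]^{-1}v_K\big)\Big)^{-u}=(\det G[K])^{-u},
\]
which agrees with \eqref{eq:det}.
\end{proof}

To apply \eqref{eq:dom} we need a lower bound for the maximum of $\phi$ over a fractal set. The proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:max}
Fix $\alpha_0>0$ and $C_1<\infty$. Let $\alpha\in[\alpha_0,3]$, and let $K\subset\BZ^2$ be nonempty, of diameter at most $D$, and such that
\begin{equation}\label{eq:frostman}
\#\{(x,y)\in K^2:|x-y|\le r\}\le e^{\sqrt{\log D}}\,(r/D)^\alpha|K|^2\qquad(1\le r\le D).
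\end{equation}
Let $\phi$ be a centered Gaussian field on $K$ with $\BE(\phi_x-\phi_y)^2\ge\frac4\pi\log|x-y|-C_1$ for $x\ne y$. Then there is $C=C(\alpha_0,C_1)$ such that, if $D\ge C$,
\[
\BE\max_K\phi\ge2\sqrt{\alpha/\pi}\,\log D-C\sqrt{\log D}.
\]
\end{lemma}

\section{Second moment estimates}\label{sec:second}

We first consider an arbitrary set $A$ with $N$ points. Write
\[
L=\log N,\qquad u^*=\frac L{\log g},\qquad\ell=\log\Big(1+\frac1{\sqrt{\kappa N}}\Big),\qquad\eta=\frac{L\ell^2}{g^2\log(1+g)},
\]
so that $\varepsilon=\varepsilon(N,\kappa)=\beta^{-u^*}+\eta$. Let $\CE(A)$ and $\Pi(A)$ be the quantities $\Sigma$ and $\Pi$ of Lemma \ref{lem:interp} for the vacant set $V_{u^*}\cap A$. By \eqref{eq:pair},
\[
\CE(A)=N^{-2}\sum_{\{x,y\}\subset A}\big(e^{u^*\sigma_{x-y}}-1\big).
\]

For all $\kappa>0$ we have $\sigma_{e_1}\ge c\log g$. When $g\ge4$ this follows from $\beta\le2$. When $g<4$, the rate $\kappa$ is bounded below, and \eqref{eq:elem} and \eqref{eq:short} give $\log g\le C(4+\kappa)^{-2}\le C\sigma_{e_1}$. Using \eqref{eq:det} and \eqref{eq:short} as well, we get for distinct $x,y,z$
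\begin{gather}
\beta^{-u^*}=N^{-1}e^{u^*\sigma_{e_1}}\ge N^{-1+c},\label{eq:betalow}\\
\max\big\{\beta^{-u^*},\ \BP(z\in V_{u^*}\mid x,y\in V_{u^*})\big\}\le\big(1+2(4+\kappa)^{-2}\big)^{-u^*}\le e^{-cL/\log(1+g)}.\label{eq:betaup}
\end{gather}

\begin{proposition}\label{prop:second}
Suppose that $N$ is large and
\begin{equation}\label{eq:range}
\kappa\ge N^{-2},\qquad\eta\le1.
\end{equation}
Then $\CE(A)\le C\varepsilon$ and $\Pi(A)\ge c$ whenever $|A|=N$. Moreover, $\CE(\CD_N)\ge c\varepsilon$.
\end{proposition}

\begin{proof}
Write $u=u^*$ and $p(z|x,y)=\BP(z\in V_u\mid x,y\in V_u)$. Since $g\le CL$, \eqref{eq:betaup} gives $p(z|x,y)\le1/2$. To prove $\Pi(A)\ge c$ it is therefore enough to show that
\begin{equation}\label{eq:third}
\sum_{z\in A\setminus\{x,y\}}p(z|x,y)\le C.
\end{equation}
Also, $\CD_N$ contains at least $cN$ pairs of neighbors, so $\CE(\CD_N)\ge c\beta^{-u}$ by \eqref{eq:betalow}. For the last assertion it remains to show that $\CE(\CD_N)\ge c\eta$. Let $\kappa_0$ be a small absolute constant, determined in Case 2.

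\medskip\noindent{\bf Case 1:} $\kappa\ge\kappa_0$.
By convexity, $\sigma_z\le\sigma_{e_1}\rho_z^2/\rho_{e_1}^2$. So \eqref{eq:elem} gives $\sigma_z\le\sigma_{e_1}$ and $\sum_{z\ne o}\sigma_z\le C\sigma_{e_1}$. By convexity again,
\[
\CE(A)\le\frac1N\sum_{z\ne o}\frac{\sigma_z}{\sigma_{e_1}}\big(e^{u\sigma_{e_1}}-1\big)\le C\beta^{-u}.
\]
Since $u\sum_z\sigma_z\le CL$, at most $CL$ points $z$ have $u(\sigma_{z-x}+\sigma_{z-y})>1$. Each contributes at most $N^{-c}$ to \eqref{eq:third}, by \eqref{eq:betaup}. For the other points,
\[
p(z|x,y)=e^{-u\mu(\Gamma_z\setminus(\Gamma_x\cup\Gamma_y))}\le N^{-1}e^{u(\sigma_{z-x}+\sigma_{z-y})}\le e/N.
\]
This proves \eqref{eq:third}. Finally, $\eta\le CL/N\le C\beta^{-u}$ by \eqref{eq:betalow}.

\medskip\noindent{\bf Case 2:} $\kappa<\kappa_0$.
Put $J=\frac12\log\kappa^{-1}\le L$. By Lemma \ref{lem:green}, for $z\neq o$ and $\kappa_0$ small,
\[
G^{o,z}=\tfrac2\pi(J-\log|z|)^++O(1),\qquad g=\tfrac2\pi J+O(1)\in[J/2,J].
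\]
In particular $u\ge J/\log J$ and $\eta\asymp u\ell^2/g^2$. Let
\[
k(\rho)=\big(1-\min\{\rho,2\rho^2\}\big)^{-u}-1.
\]
We claim that there is an absolute integer $j_0$ such that, for every set $A'$ of at most $N$ points,
\begin{equation}\label{eq:ksum}
\frac1N\sum_{z\in A',\,|z|\ge e^{j_0}}k(\rho_z)\le C(2^{-u}+\eta)\le C\varepsilon.
\end{equation}

Consider first $e^{j_0}\le|z|\le e^{J/4}$. Choose $j_0\ge32$ so large that $g-G^{o,z}\ge\frac12\log|z|$ in this range. As $N=g^u$, we have $k(\rho_z)/N\le(g-G^{o,z})^{-u}$. For $j_0\le j\le J/4$ and $\kappa_0$ small, we have $u\ge5$ and $j/\log j\le0.3u$, so that $e^{2j}\le j^{0.6u}$. Summing over the shells $e^j\le|z|<e^{j+1}$, these points contribute at most
\[
C\sum_{j_0\le j\le J/4}e^{2j}(j/2)^{-u}\le C2^{-u}\sum_{j\ge32}(4j^{-0.4})^u\le C2^{-u}.
\]

For $|z|>e^{J/4}$ we have $\rho_z\le4/5$, and hence $k(\rho_z)\le C_2u\rho_z^2\exp(C_2u\rho_z^2)$ with $C_2$ absolute. Let $\delta$ be a small absolute constant. There are three possibilities.

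If $u\ge\delta g$, then $\sum_z\rho_z\le5e^{2J}\le5e^{4u/\delta}$ by \eqref{eq:elem}. Since $N=g^u$, the contribution to \eqref{eq:ksum} is at most $(C(\delta)/g)^u$. This is at most $2^{-u}$ once $\kappa_0$ is small in terms of $\delta$.

If $u<\delta g$ and $\kappa N\ge1$, then $C_2u\rho_z^2\le G^{o,z}$. The contribution is at most
\[
\frac{Cu}{Ng^2}\sum_{z\ne o}(G^{o,z})^2e^{G^{o,z}}\le\frac{Cu}{g^2\kappa N}\le C\eta.
\]
Here we used Lemma \ref{lem:green} for $|z|\le\kappa^{-1/2}$, and $G^{o,z}\le C$ together with \eqref{eq:elem} for the remaining $z$.

If $u<\delta g$ and $\kappa N<1$, put $t_z=\log^+(\sqrt N/|z|)\le2g$. Then $G^{o,z}\le C(\ell+t_z)$, and so $C_2u\rho_z^2\le C\eta+C\delta t_z\le C+t_z$. The contribution is at most
\[
\frac{Cu}{Ng^2}\sum_{z\in A'\setminus\{o\}}(\ell+t_z)^2e^{t_z}\le\frac{Cu\ell^2}{g^2}\le C\eta,
\]
because $\ell\ge\log2$ and $\sum_{0<|z|\le\sqrt N}(1+t_z)^2e^{t_z}\le CN$. This proves \eqref{eq:ksum}.

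Now $e^{u\sigma_z}-1\le k(\rho_z)$, and each of the boundedly many $z$ with $0<|z|<e^{j_0}$ satisfies $e^{u\sigma_z}/N\le\beta^{-u}$. Hence $\CE(A)\le C\varepsilon$.

Next let $\rho=\max\{\rho_{z-x},\rho_{z-y}\}$. The walk from $z$ hits $\{x,y\}$ with probability at most $\min\{1,2\rho\}$, and afterwards it visits $z$ at most $g\rho$ times on average. So $G_{\{x,y\}}^{z,z}\ge g(1-\min\{\rho,2\rho^2\})$. By \eqref{eq:det},
\[
p(z|x,y)\le N^{-1}\big(1+k(\rho_{z-x})+k(\rho_{z-y})\big).
\]
The points within distance $e^{j_0}$ of $x$ or $y$ contribute $O(1)$ to \eqref{eq:third}, and \eqref{eq:ksum} takes care of the rest.

Finally let $r=\delta_1\min\{\sqrt N,\kappa^{-1/2}\}$, with $\delta_1$ a small absolute constant. For $\kappa_0$ small and $N$ large we have $r\ge1$, and $G^{o,z}\ge c(1+\ell)$ for $|z|\le r$. The set $\CD_N$ contains at least $cNr^2$ pairs at distance at most $r$. As $e^{u\sigma_z}-1\ge u\rho_z^2$,
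\[
\CE(\CD_N)\ge\frac{cur^2(1+\ell)^2}{Ng^2}\ge c\eta.\qedhere
\]
\end{proof}

We turn to regular sets. For the rest of this section, $(A_n)$ is $d$-regular, $o\in A_n$, and $\kappa\le N^{-1/2}$. Then $N\asymp D^d$ and $a\asymp L$. We are also given times $u=u_n>0$ such that
\begin{equation}\label{eq:h}
h:=L-u\log a\ge-C.
\end{equation}
In particular, $u=O(L/\log L)$.

If $\kappa\le D^{-2}$, take $H,v,U,W_t$ from Propositions \ref{prop:split} and \ref{prop:mix}, restricted to $A$. If $\kappa>D^{-2}$, then $b=O(1)$, and we take $H=G[A]$, $v=0$, $U=V_u\cap A$ and $W_t=A$. In both cases \eqref{eq:UW} holds, $U\cap W_t$ is the vacant set of a Poisson covering, and
\begin{equation}\label{eq:mixture}
\BP(\CT(A)\le u)=\BE\,\Psi(Y_u),\qquad\text{where }\Psi(t)=\BP(U\cap W_t=\emptyset).
\end{equation}
Put $\bar\rho_{xy}=H^{x,y}/\sqrt{H^{x,x}H^{y,y}}$. By Lemma \ref{lem:green} and \eqref{eq:split}, in both cases and for distinct $x,y\in A$,
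\begin{gather}
H^{x,x}=a+O(1),\qquad v_x^2=\theta a+O(1),\label{eq:H1}\\
0\le\bar\rho_{xy}\le\frac{\log(D/|x-y|)}{\log D}+\frac CL,\qquad H^{y,y}(1-\bar\rho_{xy}^2)\ge\frac{27}{25}.\label{eq:H2}
\end{gather}
For the last bound, note that its left side is the Green's function at $y$ of the chain killed at $x$, and count paths of length two as in \eqref{eq:short}.

\begin{lemma}\label{lem:regular}
Let $0\le t=t_n=o(L)$, $p_x=\BP(x\in U\cap W_t)$, $p_{xy}=\BP(x,y\in U\cap W_t)$ and $\lambda=\sum_xp_x$.
\begin{itemize}
\item[(a)] Uniformly in $x\in A$, $p_x=N^{-1}\exp\big(h-\theta t+O(\theta t/L)+o(1)\big)$.
\item[(b)] If $\theta t=o(L)$, then $\sum_{|x-y|>D^{1/4}}(p_{xy}-p_xp_y)=o(\lambda^2)$.
\item[(c)] If $h=o(L)$, then $\sum_{0<|x-y|\le D^{1/4}}p_{xy}=o(\lambda)$.
\item[(d)] If $h\ge cL$, then with probability tending to one, $U$ is nonempty and satisfies \eqref{eq:frostman} with $\alpha=h/\log D$.
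\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $p_x=(H^{x,x})^{-u}\exp(-tv_x^2/H^{x,x})$ and \eqref{eq:H1}, since $u+t=o(L)$.

For (b), put $w_x=v_x/\sqrt{H^{x,x}}$. For $K=\{x,y\}$,
\[
v_K^TH[K]^{-1}v_K=\frac{w_x^2+w_y^2-2\bar\rho_{xy}w_xw_y}{1-\bar\rho_{xy}^2}\ge w_x^2+w_y^2-2\bar\rho_{xy}w_xw_y.
\]
Hence
\begin{equation}\label{eq:ratio}
\frac{p_{xy}}{p_xp_y}\le(1-\bar\rho_{xy}^2)^{-u}\exp(2tw_xw_y\bar\rho_{xy}).
\end{equation}
If $|x-y|>D^{1/4}$ then $\bar\rho_{xy}\le4/5$. As $u$ and $tw_xw_y$ are $o(L)$, the ratio is then at most
\[
e^{o(L)\bar\rho_{xy}}\le(eD/|x-y|)^{\delta_n},
\]
with $\delta_n\to0$ independent of $x,y$. By regularity, the proportion of pairs at distance at most $e^{-j}D$ is at most $Ce^{-dj}$, for $0\le j\le\log D$. So the sum in (b) is at most
\[
C\lambda^2\sum_{j\ge0}e^{-dj}\big(e^{\delta_n(j+2)}-1\big)=o(\lambda^2).
\]

For (c), note that $u\sim L/\log L$, and that
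\[
p_{xy}\le\BP(x,y\in U)\BP(x\in W_t)=p_x\big(H^{y,y}(1-\bar\rho_{xy}^2)\big)^{-u}.
\]
By \eqref{eq:H2}, $H^{y,y}(1-\bar\rho_{xy}^2)\ge cj$ when $|x-y|\ge e^j$ and $j\ge j_0$, a large constant. For $j_0\le j\le\frac14\log D$ we have $dj/\log j\le u/2$, that is, $e^{dj}\le j^{u/2}$. The sum over $y$ is therefore at most
\[
Cp_x\Big(e^{2j_0}(27/25)^{-u}+\sum_{j\ge j_0}(c\sqrt j)^{-u}\Big)=o(p_x),
\]
provided $j_0$ is so large that $c\sqrt{j_0}\ge2$.

For (d), take $t=0$, so that $\lambda=\BE|U|\sim e^h=D^\alpha$. Write $a'=H^{y,y}$. By \eqref{eq:H2}, $\bar\rho_{xy}^2\le1-1/a'$, and convexity gives
\[
-\log(1-\bar\rho_{xy}^2)\le\bar\rho_{xy}^2\,\frac{a'\log a'}{a'-1}\le\bar\rho_{xy}\log a+\frac{C\log a}a.
\]
Since $u\log a=(d-\alpha)\log D+O(1)$, \eqref{eq:H2} and \eqref{eq:ratio} yield $p_{xy}\le Cp_xp_y(D/|x-y|)^{d-\alpha}$. Now sum over dyadic distances, using regularity and $\alpha\ge c$. The diagonal contributes $\lambda\le C\lambda^2D^{-\alpha}$, so
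\begin{equation}\label{eq:paircount}
\BE\,\#\{(x,y)\in U^2:|x-y|\le r\}\le C\lambda^2(r/D)^\alpha\qquad(r\ge1).
\end{equation}
This bound with $r=D^{1/4}$, together with (b), shows that $\operatorname{Var}|U|=o(\lambda^2)$. Thus $|U|/\lambda\to1$ in probability. Applying Markov's inequality to \eqref{eq:paircount} at each of the $O(\log D)$ dyadic values of $r$ proves (d).
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

We prove the upper bound in Theorem \ref{thm:main} first, then Theorem \ref{thm:all}, and then the lower bound, which uses Theorem \ref{thm:all}.

\begin{proof}[Proof of Theorem \ref{thm:main}: upper bound and sufficiency of \eqref{eq:threshold}]
We show that for every $\kappa>0$ and every $A$ with $N\ge3$ points,
\begin{equation}\label{eq:DeltaE}
\Delta(A,\kappa)\le CE,\qquad\text{where }E=\CE(A)+1/N.
\end{equation}
We may assume $E\le1$. For $z\ge-L$, apply Lemma \ref{lem:interp} to $V_u\cap A$ with $u=u^*+z/\log g$. Then $\lambda=e^{-z}$ and, uniformly in $z$,
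\[
\prod_x(1-p_x)=(1-\lambda/N)^N=e^{-\lambda}+O(1/N).
\]

Suppose $z\ge0$. For $0\le\sigma\le\log g$,
\[
e^{u\sigma}-1=u\sigma\int_0^1e^{su\sigma}ds\le(1+z/L)e^z\big(e^{u^*\sigma}-1\big)\le e^{2z}\big(e^{u^*\sigma}-1\big).
\]
So $\Sigma\le\CE(A)$, which suffices. If $1\le\lambda\le E^{-1/4}$, then $u\le u^*$ and $\Sigma\le\lambda^2E$. The upper bound in the lemma is then at most $12E+3\lambda^4E^2\le15E$. For all smaller $z$, both distribution functions are at most $\exp(-E^{-1/4})+CE\le CE$, by monotonicity. This proves \eqref{eq:DeltaE}.

Under \eqref{eq:range}, Proposition \ref{prop:second} and \eqref{eq:betalow} now give $\Delta(A,\kappa)\le C\varepsilon$. If \eqref{eq:range} fails, then $\varepsilon\ge c$ and there is nothing to prove. Indeed, this is clear if $\eta>1$. If $\kappa<N^{-2}$, then $\ell\ge\frac14\log\kappa^{-1}\ge cg$, and so $\varepsilon\ge2^{-u^*}+cu^*\ge c$.

Assume finally \eqref{eq:threshold}. Then $\kappa\ge N^{-2}$ eventually, so $g\le CL$, and $\beta^{-u^*}\to0$ by \eqref{eq:betaup}. If $\kappa\ge N^{-1/2}$, then $\eta\le CLN^{-1/2}$. Otherwise $g\asymp L$ and $\eta\le C\ell^2/(L\log L)$. Hence
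\begin{equation}\label{eq:suff}
\text{\eqref{eq:threshold} implies that $\varepsilon\to0$ and that \eqref{eq:range} holds for large $n$.}
\end{equation}
In particular, \eqref{eq:threshold} is sufficient for the Gumbel law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
With $h=L-u\log a$, the second probability in \eqref{eq:all} equals $\BE\,\Psi_0(Y_u)$, where
\[
\Psi_0(t)=\exp(-e^{h-\theta t}).
\]
It is enough to show that $\BP(\CT(A)\le u)-\BE\Psi_0(Y_u)\to0$ for an arbitrary sequence $u=u_n>0$. In doing so we may pass to subsequences, and assume that $o\in A$.

If $\kappa>N^{-1/2}$, then $g\le\frac1\pi\log D+C$. So $a=g$ and $\theta=0$ for large $n$, and the assertion is the Gumbel law just proved. Assume from now on that $\kappa\le N^{-1/2}$.

If $h\to-\infty$, both quantities tend to one, since $\BP(\CT(A)>u)\le Ng^{-u}\le e^h$. We may thus assume \eqref{eq:h} and use \eqref{eq:mixture}. As $\BE Y_u=u=O(L/\log L)$, only values $t\le L/\sqrt{\log L}$ of $Y_u$ matter. Below, $t=t_n$ is an arbitrary sequence of such values, so the conclusions are uniform in $t$. We use the notation of Lemma \ref{lem:regular}.

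\medskip\noindent{\bf Case 1:} $h=o(L)$.
We claim that $\Psi(t)-\Psi_0(t)\to0$. We may assume that $h-\theta t\to\zeta\in[-\infty,\infty]$. If $\zeta=-\infty$, then $\lambda\to0$ by Lemma \ref{lem:regular}(a), so both terms tend to one.

Otherwise $\theta t=o(L)$. Then $p_x\sim e^{h-\theta t}/N$ uniformly in $x$, and $\Sigma=o(\lambda^2)$ by parts (b) and (c). If $\zeta$ is finite, Lemma \ref{lem:interp} gives $\Psi(t)\to\exp(-e^\zeta)$. If $\zeta=\infty$, Chebyshev's inequality gives $\Psi(t)\le(\lambda+2\Sigma)/\lambda^2\to0$. This proves the claim.

\medskip\noindent{\bf Case 2:} $h\ge cL$.
Fix $\delta\in(0,1/2)$ and put $w=\delta h/\sqrt{u+1}$. Since $u=o(L)$, we have $w/\sqrt L\to\infty$. By Stirling's bound, the density of $\log Y_u$ is at most $u^ue^{-u}/\Gamma(u)\le\sqrt{u/(2\pi)}$, where $\Gamma(u)$ is Euler's function. Therefore
\begin{equation}\label{eq:anti}
\BP(|\theta Y_u-h|\le w)\le C\delta.
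\end{equation}
If $\theta t\ge h+w$, then $\lambda\to0$ by Lemma \ref{lem:regular}(a), and both $\Psi(t)$ and $\Psi_0(t)$ tend to one.

Suppose that $\theta t\le h-w$. Then $\Psi_0(t)\to0$, and we must show that $\Psi(t)\to0$. By Lemma \ref{lem:regular}(d), we may condition on $U=K$, where $K$ is nonempty and satisfies \eqref{eq:frostman} with $\alpha=h/\log D\in[c,3]$. If $\kappa>D^{-2}$, then $W_t=A$ and we are done.

Otherwise let $\phi$ have covariance $H$. By \eqref{eq:split} and Lemma \ref{lem:green}, for distinct $x,y\in A$,
\[
\BE(\phi_x-\phi_y)^2=2(g-G^{x,y})+O(1)=\frac4\pi\log|x-y|+O(1).
\]
Since $a\le\frac2\pi\log D$, Lemma \ref{lem:max} gives
\[
\BE\max_K\phi\ge\sqrt{2ah}-C\sqrt L.
\]
On the other hand, \eqref{eq:H1} gives $tv_x^2\le a(h-w)+Ct\le a(h-w/2)$. As $a\asymp h\asymp L$, it follows that
\[
v_x\sqrt{2t}\le\sqrt{2ah}-cw\qquad(x\in K).
\]
The variance of the maximum of a Gaussian vector is at most the largest variance of a coordinate, which here is $O(L)$. Since $w/\sqrt L\to\infty$, Chebyshev's inequality shows that the right side of \eqref{eq:dom} tends to one, uniformly in $K$. Hence $\Psi(t)\to0$.

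Together with \eqref{eq:anti}, this gives $\limsup_n|\BE\Psi(Y_u)-\BE\Psi_0(Y_u)|\le C\delta$. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: necessity of \eqref{eq:threshold} and lower bound]
Let $(A_n)$ be any $d$-regular sequence with $\Delta(A_n,\kappa_n)\to0$. We show that $s_n\to0$. Put
\[
M=Na^{-u^*}e^{-\theta Y_{u^*}}=(1+\theta)^{u^*}e^{-\theta Y_{u^*}},
\]
so that $\BE M=1$. By Theorem \ref{thm:all}, $\BE e^{-M}\to e^{-1}$. Hence the nonnegative variable $e^{-M}-e^{-1}+e^{-1}(M-1)$ has mean tending to zero, which forces $M\to1$ in probability. Consequently $\BE\sqrt M\to1$, that is,
\[
\frac L{\log a+\log(1+\theta)}\,\log\frac{1+\theta/2}{\sqrt{1+\theta}}\longrightarrow0.
\]
The last logarithm is at least $c\theta^2$ for $\theta\le1$, and at least $c\log(1+\theta)$ for $\theta\ge1$. Since $a\le CL$, the expression is at least $c\min\{1,\theta^2\}L/\log L$. So $s_n\to0$. For $A_n=\CD_{N_n}$ we have $D^2\asymp N$, and then \eqref{eq:b} gives \eqref{eq:threshold}. This proves necessity.

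Under \eqref{eq:range}, the lower bound of Lemma \ref{lem:interp} at time $u^*$, Proposition \ref{prop:second} and \eqref{eq:betalow} give, for large $N$,
\[
\Delta(\CD_N,\kappa)\ge\Pi(\CD_N)\CE(\CD_N)-C/N\ge c\varepsilon.
\]
When \eqref{eq:range} fails, we have $\Delta(\CD_N,\kappa)\ge c$ for all large $N$. If not, there would be a sequence with $N_n\to\infty$, violating \eqref{eq:range}, along which $\Delta(\CD_{N_n},\kappa_n)\to0$. It would satisfy \eqref{eq:threshold}, contradicting \eqref{eq:suff}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phases}]
Write $R(u)=u\log a+\theta Y_u-L$. By Theorem \ref{thm:all}, it suffices to find the limit of $\BP(R(u)\ge\CG)$ for the appropriate $u$.

(i) For $u=(L+z)/\log g$,
\[
R(u)=z+\theta(Y_u-u)+u\big(\theta-\log(1+\theta)\big).
\]
Along indices with $\theta=0$ this equals $z$. Along the others, $\theta\to0$ and $u\sim L/\log L$. By the central limit theorem, $R(u)\to z-sZ+s^2/2$ in law.

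(ii) Here $m\to\infty$ and $\theta^2m\ge\frac12\min\{\theta^2L/\log a,\theta L\}\to\infty$. Let $u=m+z\theta\sqrt m/(\log a+\theta)$. Then $u\sim m$, and
\[
\frac{R(u)}{\theta\sqrt m}=z+\frac{Y_u-u}{\sqrt m}\to z-Z\quad\text{in law}.
\]

(iii) For fixed $u>0$, $(R(u)-\CG)/\theta\to Y_u-t$.

(iv) Let $u=z/\log(\theta/L)$ with $z>0$. With probability tending to one, $L+\CG-u\log a\in[L/2,2L]$. Also $\BP(Y_u\le x)\sim x^u$ as $u,x\to0$. For both $x=L/(2\theta)$ and $x=2L/\theta$ we have $x^u\to e^{-z}$. Hence $\BP(R(u)\ge\CG)\to1-e^{-z}$.
\end{proof}

\section{Examples and discussion}\label{sec:examples}

Section \ref{sec:proof} shows that a regular sequence satisfies $\Delta(A_n,\kappa_n)\to0$ exactly when $s_n\to0$. This locates the threshold for sets other than discs.

\begin{example}
For a segment of $N$ vertices, $\Delta\to0$ if and only if
\[
\kappa^{-1}\le N^2\exp\big(o(\sqrt{\log N\log\log N})\big).
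\]
\end{example}

\begin{example}\label{ex:disc}
Let $A_n$ be the disc of radius $n$, and let $\log\kappa_n^{-1}\sim t(\log n)^2$. Corollary \ref{cor:phases}(iii) gives
\[
\BP(\CT(A_n)\le u)\to\frac1{\Gamma(u)}\int_{4/t}^\infty y^{u-1}e^{-y}\,dy.
\]
At $u=1$ this equals $e^{-4/t}$. By \cite{DPRZ}, the same number is the limiting probability that one simple random walk covers the disc within $\kappa_n^{-1}$ steps.
\end{example}

The exponential phase does not require regularity.

\begin{proposition}\label{prop:poly}
Suppose that $L=\log|A_n|\to\infty$ and $\log D_n=O(L)$, as is the case for connected sets. If $\log\kappa_n^{-1}/L^2\to\infty$, then $\log(L^{-2}\log\kappa_n^{-1})\,\CT(A_n)$ converges in law to an exponential variable of mean one.
\end{proposition}

\begin{proof}
For regular sequences this is Corollary \ref{cor:phases}(iv), since $\theta/L\asymp L^{-2}\log\kappa^{-1}$. By monotonicity, it is enough to place $A_n$ between two regular sequences whose cardinalities have logarithms of order $L$. A disc of radius $D$ serves as the larger set.

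For the smaller one, choose $d\in(0,1/4]$ with $|A|\ge D^{4d}$. A maximal $D^d$-separated subset $A'\subset A$ has at least $cD^{2d}$ points. Let $r\in\{1,2,4,\dots\}$ be minimal such that some disc of radius $r$ contains more than $r^d$ points of $A'$. Then $D^d/2\le r\le2D$. Let $A''$ consist of the points of $A'$ in that disc. By minimality, discs of radius $r'\in[1,r/2]$ contain at most $(2r')^d$ points of $A''$. So $r^d<|A''|\le Cr^d$, and the sets $A''$ form a $d$-regular sequence.
\end{proof}

The heuristic of \cite[Section 7]{BC} for the exponential limit is that the first loop to meet $A$ covers all of it. This is correct for small enough $\kappa$, but the exponential limit sets in much earlier.

\begin{example}
Let $A$ be connected, $N\ge3$ and $\kappa\le1$. Let $m'$ be the mass of the loops that meet $A$ without covering it. Loops of length two give $m'\ge cN$. Conversely, each loop counted by $m'$ contains exactly one endpoint of some edge of a fixed spanning tree of $A$. Since $\mu(\Gamma_o\setminus\Gamma_{e_1})=\log\beta$, we get $m'\le2N\log2$. The loops that cover $A$ have mass between $\log g-m'$ and $\log g$.

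So the first loop to meet $A$ covers it with probability tending to one if and only if $\log\log\kappa^{-1}\gg N$. Proposition \ref{prop:poly} needs only $\log\kappa^{-1}\gg(\log N)^2$.
\end{example}

Our last example shows that Theorem \ref{thm:all} needs a hypothesis on the sets.

\begin{example}\label{ex:two}
Let $\log\kappa_n^{-1}=(\log n)^2$, and let $A_n$ be the union of two translates of $\CD_n$. If they are far enough apart, then $\theta=0$, and by \eqref{eq:det} their cover times are asymptotically independent. For fixed $u>0$, Corollary \ref{cor:phases}(iii) gives $\BP(\CT(A_n)\le u)\to\BP(Y_u\ge1)^2$. The second probability in \eqref{eq:all}, however, tends to zero.
\end{example}

\appendix
\section{Auxiliary proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:green}]
By Fourier inversion,
\[
G^{o,x}=\frac{4+\kappa}{(2\pi)^2}\int_{[-\pi,\pi]^2}\frac{\cos(k\cdot x)}{\kappa+4-2\cos k_1-2\cos k_2}\,dk.
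\]
The function $4-2\cos k_1-2\cos k_2$ equals $|k|^2+O(|k|^4)$ and is at least $c|k|^2$. At a cost of $O(1)$ we may therefore replace it by $|k|^2$ and restrict to $|k|\le1$. With $J_0$ the Bessel function, this gives
\[
G^{o,x}=\frac{4+\kappa}{2\pi}\int_0^1\frac{J_0(r|x|)\,r}{\kappa+r^2}\,dr+O(1).
\]
Let $r_0=1/\max\{1,|x|\}$. Use $J_0(s)=1+O(s^2)$ for $r\le r_0$, and $J_0(s)=O(s^{-1/2})$ for $r>r_0$. The integral is then $\frac12\log(1+r_0^2/\kappa)+O(1)$. Since $\kappa\log(1+1/\kappa)\le1$, the lemma follows.
\end{proof}

The next proof is a truncated second moment argument of the kind familiar from Gaussian multiplicative chaos; compare \cite{Berestycki}. The coarsest scales are discarded to gain independence, as in \cite{Kistler}.

\begin{proof}[Proof of Lemma \ref{lem:max}]
Put $l=\log D$, $n=\lfloor l-7\sqrt l/\alpha_0\rfloor$ and $r_j=e^{n-j}$ for $1\le j\le n$. Let $\chi(z)$ be the area of the intersection of a disc of diameter one with its translate by $z$, normalized so that $\chi(0)=1$. This function is positive definite, vanishes for $|z|\ge1$, and satisfies $0\le1-\chi(z)\le\min\{1,C|z|\}$.

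Let $\xi_1,\dots,\xi_n$ be independent centered Gaussian fields with covariances $\chi((x-y)/r_j)$, and let $\psi_k=\xi_1+\dots+\xi_k$. For distinct $x,y\in K$,
\[
\BE(\psi_n(x)-\psi_n(y))^2\le2\log|x-y|+C.
\]
After adding independent Gaussian variables of bounded variance to the coordinates of $\phi$, its increments dominate those of $\sqrt{2/\pi}\,\psi_n$. This addition raises the expected maximum by at most $C\sqrt{\log|K|}\le C\sqrt l$. By the Sudakov--Fernique inequality,
\begin{equation}\label{eq:SF}
\BE\max_K\phi\ge\sqrt{2/\pi}\;\BE\max_K\psi_n-C\sqrt l.
\end{equation}

Let $\gamma=\sqrt{2\alpha}<5/2$, and define
\[
M_x=e^{\gamma\psi_n(x)-\alpha n}\,\one\Big\{\max_{k\le n}|\psi_k(x)-\gamma k|\le2\sqrt n\Big\},\qquad M=\frac1{|K|}\sum_{x\in K}M_x.
\]
Under the exponential tilt, $\psi_k(x)-\gamma k$ is a standard Gaussian random walk. Kolmogorov's maximal inequality gives $3/4\le\BE M_x\le1$.

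For $x,y\in K$, let $k$ be the number of indices $j$ with $r_j>|x-y|$. For $j>k$, the variables $\xi_j(x)$ and $\xi_j(y)$ are independent. So $\BE M_xM_y\le1$ if $k=0$. If $k\ge1$, we keep only the constraint $\psi_k(y)\le\gamma k+2\sqrt n$ and integrate out the scales $j>k$, which gives
\[
\BE M_xM_y\le e^{\alpha k+2\gamma\sqrt n}\,\BE e^{\gamma\psi_k(x)-\alpha k}\le e^{\alpha k+5\sqrt l}.
\]
By \eqref{eq:frostman}, the proportion of pairs with a given $k\ge1$ is at most
\[
e^{\sqrt l}(r_k/D)^\alpha\le e^{-6\sqrt l-\alpha k}.
\]
Thus $\BE M^2\le1+ne^{-\sqrt l}\le2$, and so
\[
\BP\Big(\max_K\psi_n\ge\gamma n-2\sqrt n\Big)\ge\BP(M>0)\ge\frac{(\BE M)^2}{\BE M^2}>\frac14.
\]
Since $\operatorname{Var}(\max_K\psi_n)\le n$, Chebyshev's inequality forces $\BE\max_K\psi_n\ge\gamma n-4\sqrt n$. Inserting this in \eqref{eq:SF} proves the lemma.
\end{proof}

\end{document}
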